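\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}

\title{A single construction for super-polynomial\\ hypergraph removal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gishboliner and Shapira proved that the removal lemma for a $k$-uniform hypergraph $F$ has polynomial bounds exactly when $F$ is $k$-partite, as conjectured by Kohayakawa, Nagle and R\"odl. Their proof splits into two cases using the perfection of chordal graphs. Each case has its own arithmetic construction, which is then extended by a probabilistic deletion argument. We give a short, self-contained proof with one case and one explicit construction, using neither chordal graphs nor the deletion argument.
\end{abstract}

\section{Introduction}\label{sec:intro}

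Fix $k \geq 2$ and a $k$-uniform hypergraph (or $k$-graph) $F$ with at least one edge. According to the hypergraph removal lemma \cite{Gowers,NRS,RSk}, each $\varepsilon>0$ has a corresponding $\delta=\delta(F,\varepsilon)>0$ such that any $n$-vertex $k$-graph containing $\varepsilon n^k$ edge-disjoint copies of $F$ has at least $\delta n^{v(F)}$ copies of $F$ in total. The known proofs give extremely small values of $\delta$. We call the $F$-removal lemma {\em polynomial} if one may take $\delta = a\varepsilon^{b}$, where $a,b>0$ depend only on $F$.

Ruzsa and Szemer\'edi \cite{RSz} used Behrend's progression-free sets \cite{Behrend} to rule out such a bound for the triangle, and Alon \cite{Alon} ruled it out for every non-bipartite graph. In the other direction, an argument of Erd\H{o}s \cite{Erdos} gives a polynomial bound for every $k$-partite $k$-graph. Kohayakawa, Nagle and R\"odl \cite{KNR} conjectured that there are no further examples, and confirmed this for the complete $k$-graph on $k+1$ vertices. After more cases were settled by Alon and Shapira \cite{AS}, the conjecture was proved by Gishboliner and Shapira \cite{GS}. Our aim is to give a simpler proof of their theorem.

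\begin{theorem}[\cite{GS}]\label{thm:main}
A $k$-graph $F$ has a polynomial removal lemma precisely when it is $k$-partite.
\end{theorem}

We need some standard notions. A {\em homomorphism} between $k$-graphs is a map of vertices that takes edges to edges. Among the subgraphs of $F$ that receive a homomorphism from $F$, fix one with the fewest vertices and call it the {\em core} of $F$. Two vertices are adjacent in the {\em $2$-shadow} of a $k$-graph if they share an edge. Thus a $k$-graph is $k$-partite exactly when its $2$-shadow is $k$-colorable.

The proof in \cite{GS}, the only previous one we know of, runs as follows. Since chordal graphs are perfect, the $2$-shadow of a non-$k$-partite core contains either an induced cycle of length at least $4$ or a clique of size $k+1$. The first case is handled with a construction from \cite{Alon}, and the second with one from \cite{KNR}. In each case a probabilistic lemma extends the construction to edge-disjoint copies of the core. Two blowup arguments then pass to large $n$ and from the core to $F$.

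We replace the two cases by a single configuration. Call a set of vertices {\em covered} if it lies inside an edge. A {\em ring} in a $k$-graph is a sequence of $t \geq 3$ pairwise disjoint, nonempty vertex sets $A_1,\dots,A_t$ such that
\begin{enumerate}
\item[(R1)] each of $A_1 \cup A_2,\ \dots,\ A_{t-1} \cup A_t,\ A_t \cup A_1$ is covered;
\item[(R2)] no edge contains three of the sets $A_1,\dots,A_t$.
\end{enumerate}
For example, an induced cycle of length at least $4$ in the $2$-shadow is a ring of singletons, and any partition of a minimal uncovered set into three nonempty parts is a ring. These are the two configurations used in \cite{GS}. However, a ring can be found directly, by examining the point at which a greedy coloring gets stuck.

\begin{lemma}\label{lem:ring}
Every $k$-graph that is not $k$-partite has a ring.
\end{lemma}

\begin{lemma}\label{lem:construction}
If the core of $F$ has a ring, then there is $L=L(F)>1$ with the following property. For every large enough integer $d$ and every $n \geq n_0(F,d)$, some $n$-vertex $k$-graph contains at least $L^{-d}n^k$ edge-disjoint copies of $F$, and at most $2^{-d^2}n^{v(F)}$ copies of $F$ in total.
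\end{lemma}

Two observations keep the proof of Lemma \ref{lem:construction} short. First, the construction of \cite{RSz,Alon} for cycles works for any ring, once the label of a vertex of the cycle is replaced by the sum of the labels on $A_i$. Second, there is no need to arrange for the copies of $F$ that we plant to be edge-disjoint. We plant all admissible copies and check that no edge is used too often, so that any maximal edge-disjoint collection is large. This removes the extension and design lemmas of \cite{GS}, and lets us write down the final $k$-graph in one step.

Several ingredients come from earlier work. The use of cores and of Behrend-type sets goes back to \cite{Alon}, and the use of the $2$-shadow is from \cite{GS}. Sums of labels appear in the construction for simplices (see \cite{KNR,AS} and \cite[Lemma 2.7]{GS}), and bounding a maximal packing by a union bound is standard. The two configurations above are the classical obstructions to $\alpha$-acyclicity \cite{BFMY}; Chen and Yoshida \cite{CY} also treat them separately, in another model of property testing. Rings are close to the {\em simple cycles} by which Del Pia and Khajavirad \cite{DK} characterize $\alpha$-acyclicity, where the sets need not be disjoint. Our greedy coloring is in the spirit of the search procedure of Tarjan and Yannakakis \cite{TY}. No result of these papers is assumed below.

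We first deduce the theorem, leaving the two lemmas to Section \ref{sec:proofs}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $F$ is not $k$-partite. Neither is its core, since a $k$-partition of the core would pull back to one of $F$. So the core has a ring by Lemma \ref{lem:ring}. Given a small $\varepsilon>0$, Lemma \ref{lem:construction} with $d=\lfloor \log_L(1/\varepsilon) \rfloor$ shows that
$$
\delta(F,\varepsilon) \leq 2^{-d^2} = \varepsilon^{\Omega(\log(1/\varepsilon))},
$$
even if only large $n$ are considered. Hence the $F$-removal lemma is not polynomial.

For the converse we recall the usual convexity argument. Let $F$ be $k$-partite with $f$ vertices, and let $H$ be an $n$-vertex $k$-graph with $\varepsilon n^k$ edge-disjoint copies of $F$. Write $\pi(J)$ for the probability that a uniformly random map $V(J) \to V(H)$ is a homomorphism. As $H$ has at least $\varepsilon n^k$ edges, $\pi(J) \geq \varepsilon$ when $J$ is a single edge. If $J'$ arises from $J$ by replacing one vertex with $f$ clones, then $\pi(J') \geq \pi(J)^f$, by conditioning on the images of the other vertices and applying Jensen's inequality. Cloning the $k$ vertices of an edge in turn produces a $k$-graph containing $F$, so $\pi(F) \geq \gamma := \varepsilon^{f^k}$. A random map fails to be injective with probability at most $f^2/(2n)$. So if $n \geq f^2/\gamma$, then $H$ has at least $\gamma n^f/(2 \cdot f!)$ copies of $F$. For smaller $n$, a single copy is already more than $(\gamma/f^2)^f n^f$ copies.
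\end{proof}

\section{Proofs of Lemmas \ref{lem:ring} and \ref{lem:construction}}\label{sec:proofs}

We begin by finding a ring.

\begin{proof}[Proof of Lemma \ref{lem:ring}]
We may discard isolated vertices. Let $G$ be the $2$-shadow, and for a vertex set $C$ let $N(C)$ consist of the vertices outside $C$ with a neighbor in $C$. Choose a largest set $U \subseteq V(G)$ such that
\begin{center}
$G[U]$ is $k$-colorable, and $N(C)$ is covered for every component $C$ of $G-U$.
\end{center}
The empty set has these properties, and $U \neq V(G)$ because $G$ is not $k$-colorable. Fix a component $C$ of $G-U$. Say that a vertex $c \in C$ {\em sees} a set $X \subseteq N(C)$ if $X \cup \{c\}$ is covered.

No $c \in C$ sees all of $N(C)$. Indeed, if it did, then $|N(C)| \leq k-1$. Since all neighbors of $c$ in $U$ lie in $N(C)$, a $k$-coloring of $G[U]$ would extend to $c$. Moreover, each new component created by deleting $c$ from $G-U$ would have its neighborhood inside the covered set $N(C) \cup \{c\}$. So $U \cup \{c\}$ would contradict the choice of $U$.

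Now let $Y$ be a minimal subset of $N(C)$ that is not seen by any vertex of $C$. The empty set and the singletons of $N(C)$ are seen, so $|Y| \geq 2$. Split $Y$ into two nonempty sets $P$ and $Q$. Each of them is seen by some vertex of $C$. As $G[C]$ is connected, we can take a shortest path $c_1,\dots,c_r$ in $G[C]$, with $r \geq 1$, such that $c_1$ sees $P$ and $c_r$ sees $Q$. We claim that
$$
P,\ \{c_1\},\ \dots,\ \{c_r\},\ Q
$$
is a ring. Condition (R1) holds by the choice of the path and because $P \cup Q \subseteq N(C)$. As for (R2), no edge contains $P$, $Q$ and some $c_i$, since $Y$ is not seen. Any other edge containing three of the sets would contain three path vertices, or $P$ and some $c_i$ with $i>1$, or $Q$ and some $c_i$ with $i<r$. Each of these would give a shorter path.
\end{proof}

Next comes Behrend's sphere construction \cite{Behrend}, for the equation considered in \cite[Lemma 3.1]{Alon}. We keep its elements as vectors instead of encoding them as integers.

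\begin{claim}\label{claim:behrend}
Let $d>t \geq 3$. There are a prime $p>2^d$ and a subset $B$ of $\Gamma := \mathbb{Z}_p^d$ with $|B| \geq |\Gamma|/(8t)^d$, such that whenever $y_1,\dots,y_{t-1},y \in B$ satisfy
\begin{equation}\label{eq:behrend}
y_1+\dots+y_{t-1}=(t-1)y,
\end{equation}
we have $y_1=\dots=y_{t-1}=y$.
\end{claim}

\begin{proof}
Take a prime $2^d<p<2^{d+1}$ by Bertrand's postulate. There are at least $(p/t)^d$ integer vectors in $[0,p/t)^d$, and their squared lengths take at most $dp^2 \leq 8^d$ values. Let $B$ consist of those of the most common length. In \eqref{eq:behrend}, all coordinates on both sides lie in $[0,p)$, so the equation holds over the integers. Therefore
$$
\sum_{i=1}^{t-1} \|y_i-y\|^2 = 2(t-1)\|y\|^2 - 2\Big\langle \sum_{i=1}^{t-1} y_i,\, y \Big\rangle = 0. \qedhere
$$
\end{proof}

From now on, let $K$ be the core of $F$ and let $A_1,\dots,A_t$ be a ring in $K$. Fix $d>t$, take $\Gamma$ and $B$ from Claim \ref{claim:behrend}, and put
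$$
f=v(F), \qquad h=v(K), \qquad N=|\Gamma| \geq 2^{d^2}.
$$
A {\em labeling} is a map $x : V(K) \to \Gamma$, and $x(A)$ denotes $\sum_{v \in A}x(v)$. Call $x$ {\em good} if $x(A_1),\dots,x(A_t)$ is an arithmetic progression whose common difference lies in $B$. In the next lemma, (R2) ensures that the labels on any one edge are well spread, while (R1) ensures that goodness can be checked edge by edge.

\begin{lemma}\label{lem:labelings}
The good labelings have the following properties.
\begin{enumerate}
\item Their number is $|B|N^{h-t+1}$, which is at most $N^{h-1}$.
\item For every $e \in E(K)$, a uniformly random good labeling takes any prescribed values on $e$ with probability at most $(8t)^d/N^k$.
\item Suppose that for every $e \in E(K)$, the labeling $x$ agrees on $e$ with some good labeling (which may depend on $e$). Then $x$ is good.
\end{enumerate}
\end{lemma}

\begin{proof}
There are $|B|N$ progressions with difference in $B$. Since the $A_i$ are disjoint and nonempty, each of these arises from exactly $N^{h-t}$ labelings. This gives Item 1.

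For Item 2, use (R2) to select $t-2$ of the sets $A_i$ that are not contained in $e$, and mark one vertex outside $e$ in each of them. A good labeling is determined by its values on the unmarked vertices. Indeed, these values give two terms of the progression, hence all of its terms (as $p>t$ is prime), and hence the marked values. So at most $N^{h-k-(t-2)}$ good labelings take the prescribed values on $e$. By Item 1, the probability in question is at most $1/(|B|N^{k-1}) \leq (8t)^d/N^k$.

For Item 3, apply the assumption to the edges provided by (R1). We get $y_1,\dots,y_{t-1},y \in B$ with
$$
x(A_{i+1})-x(A_i)=y_i \quad (1 \leq i<t), \qquad x(A_t)-x(A_1)=(t-1)y.
$$
These satisfy \eqref{eq:behrend}, so they are all equal and $x$ is good.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:construction}]
Fix a homomorphism $\rho : F \to K$. By the minimality of $K$, it has no isolated vertices. Also, every homomorphism $\alpha : K \to K$ is onto, as otherwise $\alpha \circ \rho$ would map $F$ to a subgraph with fewer vertices. So $\alpha$ permutes the vertices of $K$, and hence also its edges.

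Let $n \geq fN$ and put $m=\lfloor n/(fN) \rfloor$, so that $n/2 \leq fNm \leq n$. The vertex set of our $k$-graph $H$ is $V(F) \times \Gamma \times [m]$, padded with isolated vertices to have size $n$. For every good labeling $x$ and every map $w : V(F) \to [m]$, plant a copy $F_{x,w}$ of $F$ via the embedding
$$
u \mapsto \big(u,\ x(\rho(u)),\ w(u)\big).
$$
The edges of $H$ are the edges of the planted copies.

We first show that there are many edge-disjoint copies. Choose a good $x$ and a map $w$ uniformly and independently. The first coordinates of a given edge of $H$ form some $e \in E(F)$. For the given edge to belong to $F_{x,w}$, the labeling $x$ must take prescribed values on $\rho(e) \in E(K)$, and $w$ must take prescribed values on $e$. By Item 2 of Lemma \ref{lem:labelings}, this has probability at most $(8t)^d/(Nm)^k$. Now let $\mathcal{M}$ be a maximal collection of edge-disjoint copies of $F$ in $H$. Then $F_{x,w}$ always contains one of the $e(F)|\mathcal{M}|$ edges used by $\mathcal{M}$, so the union bound gives
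$$
|\mathcal{M}| \geq \frac{(Nm)^k}{e(F)(8t)^d} \geq \frac{n^k}{e(F)(2f)^k(8t)^d} \geq L^{-d}n^k,
\qquad \text{where } L := 8t \cdot e(F)(2f)^k.
$$

To bound the total number of copies, consider a homomorphism $\psi : K \to H$. It avoids the padding, so we can write $\psi(v)=(u_v,z_v,w_v)$. The map $\alpha(v) := \rho(u_v)$ is a homomorphism from $K$ to itself, so it permutes the vertices and the edges of $K$. We may thus define a labeling $x$ by $x(\alpha(v))=z_v$. For each $e \in E(K)$, the edge $\psi(e)$ belongs to some planted copy $F_{x',w'}$, and so
$$
x(\alpha(v))=z_v=x'(\rho(u_v))=x'(\alpha(v)) \quad \text{for all } v \in e.
$$
That is, $x$ agrees with the good labeling $x'$ on $\alpha(e)$. Every edge of $K$ has the form $\alpha(e)$, so $x$ is good by Item 3.

Since $\psi$ is determined by the $u_v$, the $w_v$ and $x$, Item 1 shows that there are at most $f^h m^h N^{h-1} \leq n^h/N$ homomorphisms from $K$ to $H$. Finally, $K$ is a subgraph of $F$, so every embedding of $F$ in $H$ extends one of these homomorphisms. Hence $H$ has at most $n^{f-h} \cdot n^h/N \leq 2^{-d^2}n^f$ copies of $F$.
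\end{proof}

\end{document}
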